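# A short proof of the Gaussian limit of likelihood ratios in high-dimensional sphericity testing

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper gives a short proof of the main theorem of Onatski, Moreira and Hallin [*Ann. Statist.* **41** (2013) 1204–1231] on testing sphericity against a rank-one perturbation. Below the phase transition threshold, we obtain the uniform expansions of the eigenvalue likelihood ratios with remainder $O_p(n^{-1})$, for known and for unknown noise variance, and the weak convergence of their logarithms to Gaussian processes. Above the threshold, we obtain exponential decay. Both regimes follow from one exact formula involving the density of a weighted sum of chi-square variables. The case of unknown variance reduces to that of known variance by three scalar inequalities. We use neither steepest descent contours nor any previously established central limit theorem for eigenvalues.

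## 1. Introduction

In the spiked covariance model of Johnstone (2001), a weak signal does not detach any sample covariance eigenvalue from the rest of the spectrum [Baik, Ben Arous and Péché (2005)]. Onatski, Moreira and Hallin (2013), henceforth OMH, discovered that the spectrum as a whole still carries information about such a signal. Their Theorem 7 expands the likelihood ratios of the eigenvalues below the phase transition threshold and identifies the Gaussian limits of their logarithms. Their contiguity results and power envelopes rest on that theorem. Their Theorem 8 shows that the likelihood ratios vanish above the threshold.

OMH represent the two likelihood ratios, for known and unknown noise variance, as contour integrals. They deform the contours and apply a version of Watson's lemma that is uniform in the signal strength and allows random integrands. The limit is then computed from the central limit theorem of Bai and Silverstein (2004). Six of the lemmas in their paper are proved in a separate supplement.

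Several other approaches have appeared since. Johnstone and Onatski (2020) extend the Laplace method to a family of spiked models. Onatski, Moreira and Hallin (2014) treat several spikes by extending the analysis of spherical integrals in Guionnet and Maïda (2005), and obtain expansions with an $o(1)$ relative error. Banerjee and Ma (2018) combine a second moment method with limit theorems for signed cycles. They allow general priors on the signal, but their conclusions concern a fixed alternative and carry no rate.

In this paper, we prove Theorems 7 and 8 of OMH in full. The argument has three parts.

First, the likelihood ratio for known variance is an explicit factor times the density of a weighted sum of $\chi^2_1$ variables. Below the threshold, this density is needed only at a bounded distance from its mean. There, a normal approximation has relative error $O(n^{-1})$. We prove this by inequalities valid on the entire real line, so no region of integration has to be split or moved. Above the threshold, an upper bound on the same density suffices.

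Second, the quotient of the two likelihood ratios is the average of a smooth function of one scalar variable. Two exponential moments of that variable can be read off from the result for known variance, and they determine the average up to $O_p(n^{-1})$. Unknown variance therefore requires no second asymptotic analysis.

Third, the randomness in the expansions comes from one linear spectral statistic. When the statistic is indexed by the signal strength, a single Gaussian integration by parts gives its tightness, its limiting normality, its mean and its covariance. Besides textbook facts about Gaussian vectors, the only external inputs are the standard tail bound for the norm of a Gaussian matrix and the formula for the Marchenko–Pastur Stieltjes transform.

Several of these ideas have earlier sources. The link between spherical integrals and weighted chi-square densities is due, in directional statistics, to Kume and Wood (2005). It is close to the Gaussian change of measure in Guionnet and Maïda (2005). Fourier inversion of the density amounts to taking the contour integral along a vertical line, an interpretation that Du and Huang (2026) use for the spherical spin glass. Writing the inversion through a modulus and a phase follows Imhof (1961). Proving limit theorems for eigenvalues by integration by parts goes back to Johansson (1998), and we follow Lytova and Pastur (2009) in combining it with the Poincaré inequality and a differential equation for the characteristic function. Our contribution is the resulting short proof, and in particular the reduction of unknown to known variance without loss of rate.

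Section 2 derives the exact formula. Section 3 states the two normal approximations, and Section 4 states the theorems. Section 5 concludes. The Appendix contains all proofs not given in the text.

## 2. Likelihood ratios as ratios of densities

The columns of the $p\times n$ data matrix $X$ are independent $N(0,\sigma^2(I_p+hvv^\top))$ vectors, where $h\ge0$ and $\|v\|=1$. The null hypothesis is $h=0$. Let $W=XX^\top/n$ have eigenvalues $\lambda_1\ge\dots\ge\lambda_p$ and trace $S$. With $m=\min(n,p)$, put
$$\lambda=(\lambda_1,\dots,\lambda_m),\qquad \mu=(\lambda_1/S,\dots,\lambda_{m-1}/S).$$
Invariant tests use $\lambda$ when $\sigma^2$ is known and $\mu$ when it is not. In either case we may take $\sigma^2=1$. We write $L(h;\lambda)$ and $L(h;\mu)$ for the likelihood ratios of these statistics against the null.

All probabilities are computed under the null. All limits are taken as $n,p\to\infty$ with $c_p=p/n\to c\in(0,\infty)$.

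**Proposition 1.** *Let $(\mathrm du)$ be the uniform probability measure on the unit sphere of $\mathbb R^p$, and let $y=y(u)=\frac{h}{1+h}\,u^\top Wu$. Then*
$$L(h;\lambda)=(1+h)^{-n/2}\int e^{ny/2}\,(\mathrm du),\tag{2.1}$$
$$L(h;\mu)=(1+h)^{-n/2}\int (1-y/S)^{-np/2}\,(\mathrm du).\tag{2.2}$$

Let $\mathcal F_p$ be the Marchenko–Pastur distribution with ratio $c_p$, including its atom at zero when $c_p>1$. Following OMH, define
$$\Delta_p(z)=\sum_{j=1}^p\ln(z-\lambda_j)-p\int\ln(z-x)\,\mathrm d\mathcal F_p(x),\qquad z_0(h)=\frac{(1+h)(c_p+h)}{h}.$$
The function $z_0$ decreases on $(0,\sqrt{c_p}]$ to the value $(1+\sqrt{c_p})^2$, and increases afterwards. We work with its reciprocal $w$, which is regular at $h=0$. Put
$$a(h)=(1+h)(c_p+h),\qquad w(h)=\frac{h}{a(h)},\qquad r(h)=\frac{w(h)}{w'(h)}=\frac{h\,a(h)}{c_p-h^2}.$$
For $0\le h<\sqrt{c_p}$ with $w(h)\lambda_1<1$, let
$$R_h=(I_p-w(h)W)^{-1},\qquad D(h)=\Delta_p(z_0(h)),\qquad D(0)=0.$$

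For $z>(1+\sqrt{c_p})^2$, the Stieltjes transform of $\mathcal F_p$ is given by [Bai and Silverstein (2010), Lemma 3.11]
$$\int\frac{\mathrm d\mathcal F_p(x)}{z-x}=\frac{z+c_p-1-\sqrt{(z-1-c_p)^2-4c_p}}{2c_pz}.$$
At $z=z_0(h)$ the square root equals $c_p/h-h$, so that $p\int(1-wx)^{-1}\mathrm d\mathcal F_p=p+nh$. Moreover,
$$\frac{\mathrm d}{\mathrm dh}\ln(1-wx)=-\frac1r\Big(\frac1{1-wx}-1\Big).$$
Hence $p\int\ln(1-wx)\,\mathrm d\mathcal F_p$ has derivative $-nh/r$. Integrating from zero gives
$$D(h)=\ln\det(I_p-w(h)W)-n\{h-\ln(1+h)-c_p\ln(1+h/c_p)\}.\tag{2.3}$$
The same differentiation shows that
$$\delta(h):=\operatorname{tr}R_h-p-nh=-r(h)D'(h).\tag{2.4}$$

Holding $W$ fixed, let $q_k$ be the density of the squared norm of a $N(0,R_k)$ vector. In particular, $q_0$ is the $\chi^2_p$ density. The next lemma contains a free parameter $k$. We will take $k=h$ below the threshold, and $k$ slightly smaller than $\sqrt c$ above it.

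**Lemma 2.** *Let $h>0$, $0<k<\sqrt{c_p}$ and $z_0(k)>\lambda_1$. Put $s=nz_0(k)h/(1+h)$. Then*
$$L(h;\lambda)=\frac{s\,q_k(s)}{p\,q_0(p)}\exp\Big\{-\frac12D(k)+\frac n2J(h,k)\Big\},\qquad J(h,k)=\int_k^h\frac{z_0(k)-z_0(t)}{(1+t)^2}\,\mathrm dt.\tag{2.5}$$

*Proof.* The density of $N(0,R_k)$ relative to $N(0,I_p)$ is $(\det R_k)^{-1/2}e^{w(k)x^\top Wx/2}$. Averaging it over the sphere $\|x\|^2=s$, and using $sw(k)=nh/(1+h)$, we get
$$\frac{q_k(s)}{q_0(s)}=(\det R_k)^{-1/2}\int e^{ny/2}\,(\mathrm du).$$
Insert (2.1), (2.3) and $q_0(s)=q_0(p)(s/p)^{p/2-1}e^{-(s-p)/2}$. This gives the first formula in (2.5) with
$$J=\frac sn-c_p-k-\ln\frac{1+h}{1+k}-c_p\ln\frac{s}{p+nk}.$$
The latter expression vanishes at $h=k$, where $s=p+nk$. Its derivative in $h$ is $\{z_0(k)-z_0(h)\}/(1+h)^2$. $\square$

## 3. Normal approximations

Formula (2.5) has two random ingredients, $q_k$ and $D$. The first is handled by a deterministic lemma.

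**Lemma 3.** *Let $p\ge16$ and $d_1,\dots,d_p\in[1,K]$. Put $A=\sum d_j$ and $B=\sum d_j^2$. Let $q$ be the density of $\sum d_j\xi_j^2$, where the $\xi_j$ are independent standard normal variables. There is a constant $C$, depending only on $K$, such that for all $s$,*
$$q(s)\le Cp^{-1/2}\qquad\text{and}\qquad\big|q(s)-(4\pi B)^{-1/2}\big|\le C\{1+(s-A)^2\}p^{-3/2}.$$

For $D$, we use three standard facts about the standard Gaussian matrix $X$. Gradients and divergences are taken with respect to its entries, and $\|\cdot\|$ is the Euclidean norm.

- **(G1)** If $V:\mathbb R^{p\times n}\to\mathbb C^{p\times n}$ is Lipschitz with compact support, then $\mathrm E[\operatorname{tr}(X^\top V)-\operatorname{div}V]=0$. This is integration by parts.
- **(G2)** If $F$ is Lipschitz, then $\mathrm E|F-\mathrm EF|^2\le\mathrm E\|\nabla F\|^2$. This is the Poincaré inequality [Boucheron, Lugosi and Massart (2013), Theorem 3.20].
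- **(G3)** For $t>0$, $\Pr(\sqrt{n\lambda_1}>\sqrt n+\sqrt p+t)\le e^{-t^2/2}$ [Davidson and Szarek (2001), Theorem II.13].

Fix $\bar h\in(0,\sqrt c)$. By (G3), $D$ is defined on all of $[0,\bar h]$ with probability tending to one. The values assigned to it on the complementary event do not matter.

**Lemma 4.** *The functions $D$, $D'$ and $D''$ are $O_p(1)$, uniformly on $[0,\bar h]$. The process*
$$Y(h)=D'(h)+\frac{h}{c_p-h^2}$$
*converges weakly in $C[0,\bar h]$ to a centered Gaussian process $\mathcal Y$ with covariance*
$$\Gamma(h,k)=\frac{2c}{(c-hk)^2}.$$

The Gaussian limit in Lemma 4 is an instance of the theorem of Bai and Silverstein (2004). The direct proof in the Appendix also supplies the uniform bounds and the explicit covariance.

By (2.4), Lemma 4 implies that $\delta$ and $\delta'$ are uniformly $O_p(1)$. It also covers the trace, because (2.3) gives
$$S-p=-c_pY(0)=O_p(1).\tag{3.1}$$

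## 4. Asymptotic behavior of the likelihood ratios

We begin with alternatives below the threshold. The following result is Theorem 7 of OMH.

**Theorem 5.** *Let $0<\bar h<\sqrt c$. Under the null, uniformly in $h\in(0,\bar h]$,*
$$L(h;\lambda)=\exp\Big\{-\frac12\Delta_p(z_0(h))+\frac12\ln\Big(1-\frac{h^2}{c_p}\Big)\Big\}+O_p(n^{-1}),\tag{4.1}$$
$$L(h;\mu)=\exp\Big\{-\frac12\Delta_p(z_0(h))+\frac12\ln\Big(1-\frac{h^2}{c_p}\Big)+\frac{h^2}{4c_p}-\frac{h(S-p)}{2c_p}\Big\}+O_p(n^{-1}).\tag{4.2}$$
*In the space $C[0,\bar h]$ with the supremum norm, $\ln L(\cdot\,;\lambda)$ and $\ln L(\cdot\,;\mu)$ converge weakly to Gaussian processes $\mathcal L_\lambda$ and $\mathcal L_\mu$ with*
$$\mathrm E\mathcal L_\lambda(h)=\frac14\ln\Big(1-\frac{h^2}c\Big),\qquad\operatorname{Cov}(\mathcal L_\lambda(h),\mathcal L_\lambda(k))=-\frac12\ln\Big(1-\frac{hk}c\Big),\tag{4.3}$$
$$\mathrm E\mathcal L_\mu(h)=\frac14\Big[\ln\Big(1-\frac{h^2}c\Big)+\frac{h^2}c\Big],\qquad\operatorname{Cov}(\mathcal L_\mu(h),\mathcal L_\mu(k))=-\frac12\Big[\ln\Big(1-\frac{hk}c\Big)+\frac{hk}c\Big].\tag{4.4}$$

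For alternatives above the threshold, we recover Theorem 8 of OMH.

**Theorem 6.** *Let $H>\sqrt c$. There is an $\epsilon>0$, depending only on $H$ and $c$, such that under the null*
$$\sup_{h\ge H}L(h;\lambda)=O_p(e^{-n\epsilon})\qquad\text{and}\qquad\sup_{h\ge H}L(h;\mu)=O_p(e^{-n\epsilon}).$$

In (4.3) and (4.4), each mean is minus one half of the corresponding variance. As OMH show, Le Cam's lemmas and the Neyman–Pearson lemma then yield mutual contiguity for $h<\sqrt c$ and the asymptotic power envelopes.

## 5. Conclusion

We have derived the asymptotics of both eigenvalue likelihood ratios, on both sides of the threshold, from formula (2.5) and two normal approximations. The threshold enters as the point where $z_0$ attains its minimum. Below it, the choice $k=h$ is available and the exponent $J$ vanishes. Above it, a suitable subcritical $k$ makes $J$ negative.

Our constants deteriorate as $\bar h$ approaches $\sqrt c$, because the eigenvalues of $R_h$ are then no longer uniformly bounded. Like the theorems of OMH, our results do not cover signal strengths that converge to the threshold.

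## Appendix

### A.1. Proof of Proposition 1

The likelihood ratio of a statistic is the conditional expectation under the null, given that statistic, of the likelihood ratio of the data. For $X$, the likelihood ratio is $(1+h)^{-n/2}e^{ny(v)/2}$. The law of $\lambda$ does not depend on $v$, so we may average over $v$. The average is the right-hand side of (2.1), which is already a function of $\lambda$. This proves (2.1).

Under the null, $nS=\|X\|^2$ is a $\chi^2_{np}$ variable independent of $W/S$. In (2.1), write $ny=(nS)(y/S)$, where $y/S\in[0,1)$ depends on the data only through $W/S$. Integrating out $nS$ by means of $\mathrm Ee^{t\chi^2_{np}/2}=(1-t)^{-np/2}$ gives the right-hand side of (2.2), which is a function of $\mu$. $\square$

### A.2. Proof of Lemma 3

The characteristic function of the sum is $\prod_j(1-2itd_j)^{-1/2}$. By Fourier inversion,
$$q(s)=\frac1{2\pi}\int_{\mathbb R}\rho(t)\cos\phi(t)\,\mathrm dt,$$
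where
$$\rho(t)=\prod_j(1+4t^2d_j^2)^{-1/4},\qquad\phi(t)=\frac12\sum_j\arctan(2td_j)-ts.$$
We have $|\arctan x-x|\le|x|^3/3$ for real $x$, and $0\le x-\ln(1+x)\le x^2/2$ for $x\ge0$. Therefore, for every real $t$,
$$|\phi(t)|\le|s-A||t|+Cp|t|^3,\qquad 0\le1-\frac{e^{-Bt^2}}{\rho(t)}\le Cpt^4.$$
Since $1-\cos\phi\le\phi^2/2$, it follows that
$$|\rho\cos\phi-e^{-Bt^2}|\le C\rho(t)\{(s-A)^2t^2+pt^4+p^2t^6\}.\tag{A.1}$$

For $p\ge16$, we have $\rho(x/\sqrt p)\le(1+4x^2/p)^{-p/4}\le(1+x^2/4)^{-4}$. Hence $\int t^{2l}\rho(t)\,\mathrm dt\le Cp^{-l-1/2}$ for $l=0,1,2,3$. The case $l=0$ gives the first claim. Integrating (A.1) gives the second, because $(2\pi)^{-1}\int e^{-Bt^2}\mathrm dt=(4\pi B)^{-1/2}$. $\square$

### A.3. Proof of Lemma 4

Choose $b_1$ and $b_2$ with
$$(1+\sqrt c)^2<b_1<b_2<(1+\bar h)(c+\bar h)/\bar h.$$
Let $U$ be a bounded, connected, open complex neighborhood of $[0,\bar h]$. We take it so thin that $1-b_2|w(h)|$, $|a(h)|$ and $|c_p-h^2|$ exceed a positive constant on $U$ for all large $n$. Below, constants do not depend on $n$ or on $h\in U$.

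On the compact set $\{X:\lambda_1\le b_2\}$, the formula $D'=-w'\{\operatorname{tr}(R_hW)-na\}$ extends $D'$ and $Y$ holomorphically to $U$, and (2.4) remains valid. Recall that $\nabla\operatorname{tr}f(W)=(2/n)f'(W)X$, whose squared norm is $(4/n)\sum_j\lambda_j|f'(\lambda_j)|^2$. On that set we therefore have
$$|Y|+|\delta'|\le Cn,\qquad|\delta|\le C|h|(1+|Y|),\qquad\|\nabla Y\|\le C.\tag{A.2}$$

Let $\eta$ be the function of $\lambda_1$ that equals $1$ on $[0,b_1]$, equals $0$ on $[b_2,\infty)$, and is linear in between. It is a Lipschitz function of $X$ with compact support, and products with $\eta$ are set to zero outside that support. Both $\nabla\eta$ and $\eta-\eta^2$ vanish unless $b_1\le\lambda_1\le b_2$, an event of exponentially small probability by (G3). The terms containing them below are polynomially bounded in $n$, so their expectations are exponentially small.

*Step 1: Integration by parts.* Let $x_t$ be the $t$th column of $X$, and put $A(h)=\operatorname{tr}R_h$. We have
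$$\frac{\partial R_h}{\partial X_{it}}=\frac wnR_h(e_ix_t^\top+x_te_i^\top)R_h,\qquad w\operatorname{tr}(R_hW)=A-p,\qquad w\operatorname{tr}(R_h^2W)=rA'.$$
Consequently,
$$\operatorname{tr}(X^\top R_hX)=\frac{n(A-p)}w,\qquad\operatorname{div}(R_hX)=nA+A(A-p)+rA'.$$
Substitute $A=p+nh+\delta$ and $1/w=1+c_p+2h+a/r$. The terms of order $n^2$ cancel, and (2.4) gives
$$\operatorname{tr}(X^\top R_hX)-\operatorname{div}(R_hX)=\frac{na\delta}r-nr-\delta^2-r\delta'=-naY-\delta^2-r\delta'.$$
The equality of the outer expressions extends to $h=0$ by continuity.

Write $\mathcal V_hF=\operatorname{tr}\{(R_hX)^\top\nabla F\}$. Let $F$ be smooth near $\{\lambda_1\le b_2\}$, with $|F|\le1$. Applying (G1) to $V=\eta FR_hX$ yields
$$\mathrm E[\eta FY(h)]=-\frac1{na(h)}\,\mathrm E\big[\eta\,\mathcal V_hF+\eta F(\delta^2+r\delta')\big]+O(n^{-1}).\tag{A.3}$$

*Step 2: Uniform bounds.* Let $M(h)=\mathrm E[\eta Y(h)]$, a continuous function on $U$. By (G2) applied to $\eta Y$, and by (A.2),
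$$\mathrm E[\eta|Y(h)|^2]\le|M(h)|^2+C.$$
Taking $F=1$ in (A.3) and using (A.2) again, we find a constant $C_0$ such that
$$|M(h)|\le C_0\{1+|h|^2|M(h)|^2/n\}.$$
This implies $|M(0)|\le C_0$. For large $n$, it also excludes the value $|M(h)|=2C_0$. As $U$ is connected, $|M|<2C_0$ on $U$, and so $\mathrm E[\eta|Y(h)|^2]\le C$.

Put $N=1+\sup_{[0,\bar h]}(|Y|+|Y'|+|Y''|)$. By Cauchy's estimates and the mean value property, $N^2\le C(1+\int_U|Y|^2)$, the integral being with respect to area. Hence
$$\mathrm E[\eta N^2]\le C.\tag{A.4}$$
Since $\eta=1$ with probability tending to one, this proves the bounds on $D$, $D'$ and $D''$. By the Arzelà–Ascoli theorem, it also proves that $Y$ is tight in $C[0,\bar h]$. Note that $\delta$, $\delta'$ and $\delta''$ are bounded by $CN$ on $[0,\bar h]$.

*Step 3: The limit.* Let $h,k\in[0,\bar h]$. We use the identities
$$R_h-R_k=\{w(h)-w(k)\}R_hR_kW,\qquad w(h)-w(k)=\frac{(h-k)(c_p-hk)}{a(h)a(k)}.$$
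Together with (2.3), they give
$$\mathcal V_hD(k)=-2w(k)\operatorname{tr}(R_hR_kW)=-\frac{2k\,a(h)}{c_p-hk}\Big\{n+\int_0^1\delta'(k+t(h-k))\,\mathrm dt\Big\},$$
first for $h\ne k$ and then for $h=k$ by continuity. Differentiating in $k$, we obtain
$$-\frac{\mathcal V_hY(k)}{na(h)}=\frac{2c_p}{(c_p-hk)^2}+O(N/n).\tag{A.5}$$

Fix points $h_j\in[0,\bar h]$ and real numbers $t_j$, finitely many of each. Put
$$T=\sum_jt_jY(h_j),\qquad\gamma=\sum_{j,l}t_jt_l\Gamma(h_j,h_l),\qquad\varphi(\tau)=\mathrm E[\eta e^{i\tau T}].$$
Apply (A.3) at each $h_j$ with $F=e^{i\tau T}$. By (A.4) and (A.5),
$$\varphi'(\tau)=i\sum_jt_j\,\mathrm E[\eta e^{i\tau T}Y(h_j)]=-\gamma\tau\varphi(\tau)+o(1),$$
uniformly for bounded $\tau$. Since $\varphi(0)\to1$, integrating the derivative of $e^{\gamma\tau^2/2}\varphi(\tau)$ shows that $\varphi(\tau)\to e^{-\gamma\tau^2/2}$. The finite-dimensional distributions of $Y$ therefore converge to those of $\mathcal Y$. Tightness completes the proof. $\square$

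### A.4. Proof of Theorem 5

Unless stated otherwise, the $O_p$ terms are uniform in $h\in(0,\bar h]$.

*Step 1: Known variance.* By (G3), there is a constant $K$ such that, with probability tending to one, the eigenvalues of $R_h$ lie in $[1,K]$ for all $h\le\bar h$. Take $k=h$ in Lemma 2, so that $J=0$ and $s=p+nh$. The density $q_h$ has the form considered in Lemma 3, with $A=\operatorname{tr}R_h$ and $B=\operatorname{tr}R_h^2$.

By Lemma 4, $s-A=-\delta=O_p(1)$. Since $R_h^2=R_h+wR_h^2W$, we also have
$$B=A+rA'=p+nh+nr+\delta+r\delta'=p\,\frac{(1+h/c_p)^2}{1-h^2/c_p}+O_p(1).$$
Lemma 3, applied to $q_h(s)$ and to $q_0(p)$, now gives
$$\frac{s\,q_h(s)}{p\,q_0(p)}=\Big(1+\frac h{c_p}\Big)\Big(\frac pB\Big)^{1/2}\{1+O_p(n^{-1})\}=\Big(1-\frac{h^2}{c_p}\Big)^{1/2}\{1+O_p(n^{-1})\}.$$
Therefore
$$\ln L(h;\lambda)=-\frac12D(h)+\frac12\ln\Big(1-\frac{h^2}{c_p}\Big)+O_p(n^{-1}).\tag{A.6}$$
The right-hand side is $O_p(1)$, so exponentiation yields (4.1).

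*Step 2: Unknown variance.* We have $0\le y\le\lambda_1=O_p(1)$, and $S-p=O_p(1)$ by (3.1). Expanding the logarithm gives
$$-\frac{np}2\ln\Big(1-\frac yS\Big)=\frac{ny}2+g(y)+O_p(n^{-1}),\qquad g(y)=\frac{y^2}{4c_p}-\frac{(S-p)y}{2c_p},$$
uniformly in $u$ and in all $h\ge0$. Let $\langle\cdot\rangle_h$ denote the average under the probability measure proportional to $e^{ny/2}(\mathrm du)$. By Proposition 1,
$$\frac{L(h;\mu)}{L(h;\lambda)}=\langle e^{g(y)}\rangle_h\,\{1+O_p(n^{-1})\},\qquad\text{uniformly in }h\ge0.\tag{A.7}$$

Return to $h\le\bar h$, and define $h_+$ and $h_-$ by
$$\frac{h_\pm}{1+h_\pm}=\Big(1\pm\frac2n\Big)\frac h{1+h}.$$
Then $h_\pm=h+O(n^{-1})$ and $(1+h)/(1+h_\pm)=1\mp2h/n$. Formula (2.1) gives the first equality in
$$\langle e^{\pm y}\rangle_h=\Big(1\mp\frac{2h}n\Big)^{-n/2}\frac{L(h_\pm;\lambda)}{L(h;\lambda)}=e^{\pm h}\{1+O_p(n^{-1})\}.$$
The second follows from (A.6) and the bound $D'=O_p(1)$, both used with a slightly larger $\bar h$.

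Thus $x=y-h$ satisfies $\langle e^{\pm x}\rangle_h=1+O_p(n^{-1})$. The three inequalities
$$x\le e^x-1,\qquad-x\le e^{-x}-1,\qquad x^2\le e^x+e^{-x}-2$$
show that $\langle x\rangle_h$ and $\langle x^2\rangle_h$ are $O_p(n^{-1})$. The function $e^g$ and its first two derivatives are $O_p(1)$ on $[0,\max(\lambda_1,\bar h)]$. Taylor's formula at $h$ therefore gives $\langle e^{g(y)}\rangle_h=e^{g(h)}+O_p(n^{-1})$. As $g(h)=O_p(1)$, we conclude from (A.7) that
$$\ln L(h;\mu)=\ln L(h;\lambda)+g(h)+O_p(n^{-1}).\tag{A.8}$$
Together with (A.6), this yields (4.2).

*Step 3: Weak convergence.* Both likelihood ratios are continuous in $h$ and equal one at $h=0$, so (A.6) and (A.8) hold on all of $[0,\bar h]$. Substitute
$$D(h)=\int_0^hY(t)\,\mathrm dt+\frac12\ln\Big(1-\frac{h^2}{c_p}\Big),\qquad S-p=-c_pY(0).$$
By Lemma 4 and the continuous mapping theorem, the two log likelihood ratios converge weakly in $C[0,\bar h]$ to the Gaussian processes
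$$\mathcal L_\lambda(h)=\frac14\ln\Big(1-\frac{h^2}c\Big)-\frac12\int_0^h\mathcal Y(t)\,\mathrm dt,$$
$$\mathcal L_\mu(h)=\frac14\Big[\ln\Big(1-\frac{h^2}c\Big)+\frac{h^2}c\Big]-\frac12\int_0^h\{\mathcal Y(t)-\mathcal Y(0)\}\,\mathrm dt.$$
The integral of $\Gamma$ over $[0,h]\times[0,k]$ equals $-2\ln(1-hk/c)$, which proves (4.3). Since $\Gamma(\cdot,0)\equiv2/c$, the process $\mathcal Y-\mathcal Y(0)$ has covariance $\Gamma-2/c$, which proves (4.4). $\square$

### A.5. Proof of Theorem 6

When $c_p=c$ and $k=\sqrt c$, we have $z_0(k)<z_0(t)$ for all $t>k$, and hence $J(H,k)<0$. By continuity in $(c_p,k)$, we can fix $k\in(0,\sqrt c)$ and $\epsilon>0$ such that, for all large $n$,
$$z_0(k)<z_0(H)\qquad\text{and}\qquad J(H,k)\le-2\epsilon.$$
For large $n$, the function $z_0$ increases on $[H,\infty)$. The integrand defining $J$ is therefore negative there, and $J(h,k)\le-2\epsilon$ for every $h\ge H$.

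Apply Lemma 2 with this $k$. The ratio $s/p$ is at most $z_0(k)/c_p$. By (G3) and Lemma 3, $\sup_sq_k(s)/q_0(p)=O_p(1)$. By Lemma 4, $D(k)=O_p(1)$. Hence
$$\sup_{h\ge H}L(h;\lambda)=O_p(e^{-n\epsilon}).$$
Finally, $g$ is $O_p(1)$ on $[0,\lambda_1]$, so (A.7) gives the same bound for $L(h;\mu)$. $\square$
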